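\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\setlist[enumerate,2]{label=\textup{(\roman*)}}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Nef}{\mathsf{Nef}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Supp}{\operatorname{Supp}}
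\newcommand{\hh}{\widehat{h}}

\begin{document}

\title[A short construction of canonical heights]
{A short construction of canonical heights in maximal dynamical rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Zhong attached a canonical height to every automorphism group
$G\cong\bZ^{n-1}$ of positive entropy of a smooth projective $n$-fold over
$\Qbar$. We give a short proof of their theorem, in its precise form, from
classical results only. An explicit formula represents the common nef
eigenclasses of $G$ by divisors which the whole group rescales up to
$\bR$-linear equivalence, so that no estimate for the growth of heights along
orbits is needed. We also give a brief proof of the Dinh--Sibony nonvanishing
lemma, which makes the sum of these divisors big.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an automorphism of a smooth projective variety $X$ of dimension
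$n\ge2$ over $\Qbar\subset\bC$. By the work of Gromov \cite{Gro03} and Yomdin
\cite{Yom87}, $f$ has positive topological entropy on $X(\bC)$ exactly when its
\emph{first dynamical degree} $\lambda_1(f)$, the spectral radius of $f^*$ on
the real N\'eron--Severi space, exceeds $1$. A group of automorphisms is said to
be of \emph{positive entropy} when $\lambda_1(g)>1$ for each of its elements
$g\ne\id$. If such a group is abelian, then it is free of rank at most $n-1$, by
a theorem of Dinh and Sibony \cite{DS04}.

On a surface, a group attaining this bound is generated by one automorphism. In
that case canonical heights were constructed by Silverman \cite{Sil91} for
Wehler K3 surfaces and by Kawaguchi \cite{Kaw08} in general. Hu and Zhong
\cite{HZ25} treated all dimensions, and the aim of this article is to simplify
the proof of their theorem. We state it below and prove its precise form as
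Theorem~\ref{thm:full}. Statement numbers in \cite{HZ25}, and our comparisons
with that paper, refer to its arXiv version of November 2023.

\begin{theorem}[{\cite[Theorem~1.1]{HZ25}}]\label{thm:main}
Suppose that $G\cong\bZ^{n-1}$ is an automorphism group of positive entropy of a
smooth projective variety $X$ over $\Qbar$, where $n=\dim X\ge2$. One can find a
$G$-invariant Zariski closed subset $Z\subsetneq X$ and a function
$\hh_G\colon X(\Qbar)\to\bR$ with the following properties.
\begin{enumerate}
\item There is a nef and big $\bR$-divisor $D$ with $\hh_G=h_D+O(1)$.
\item The Northcott property holds for $\hh_G$ on $(X\setminus Z)(\Qbar)$.
\item The zeros of $\hh_G$ in $(X\setminus Z)(\Qbar)$ are exactly the points of
this set that are periodic under every element of $G$.
\end{enumerate}
\end{theorem}

\begin{remark}[Strategy of the proof]
We keep the plan of \cite{HZ25}: find nef eigendivisors $D_1,\dots,D_n$ with big
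sum and elements $g_i\in G$ expanding only $D_i$, and add up the Call--Silverman
heights \cite{CS93} of the pairs $(D_i,g_i)$. The simplifications are as follows.
\begin{enumerate}
\item In \cite{HZ25}, the eigenequation for $D_i$ is established up to
$\bR$-linear equivalence for $g_i$, but only numerically for a general element
of $G$. The transformation law of the heights under $G$ is then recovered in
\cite[Lemma~4.2]{HZ25} from two estimates: the square-root bound for heights of
algebraically trivial divisors, and Matsuzawa's bound \cite{Mat20} for heights
along orbits. We instead apply to the divisor a polynomial in $g_i^*$ which kills
$\Pic^0(X)$. This operator commutes with $G$, so it corrects all the
eigenequations at once (Lemma~\ref{lem:lift}). Neither estimate is needed, and no
operator has to be inverted on the space $\Pic^0(X)_\bR$, which may have infinite
dimension.
\item The bigness of $\sum D_i$ rests on a nonvanishing lemma which \cite{HZ25}
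quotes from \cite{DS04}. We prove what is needed from the Hodge index theorem for
surfaces, by differentiating a ratio of two intersection numbers
(Lemma~\ref{lem:nonzero}). Weak numerical equivalence of cycles does not appear.
\item From the theory of augmented base loci we use only the definition
(Lemma~\ref{lem:Z}).
\end{enumerate}
\end{remark}

The applications in \cite[Corollaries~1.3 and 1.5]{HZ25} also follow with no
further input. They include the Kawaguchi--Silverman conjecture \cite{KS16} for
the elements of $G$. Here $h_H\ge1$ is a Weil height for an ample divisor $H$,
and $\alpha_g(x)\coloneqq\lim_{m}h_H(g^m(x))^{1/m}$ is the arithmetic degree.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:main}, let $\id\ne g\in G$.
\begin{enumerate}
\item The height $h_H$ is bounded on the $g$-periodic points of
$(X\setminus Z)(\Qbar)$.
\item Every other point $x\in(X\setminus Z)(\Qbar)$ satisfies
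$\alpha_g(x)=\lambda_1(g)$ and
\[
\#\{m\ge0: h_H(g^m(x))\le T\}=\frac{\log T}{\log\lambda_1(g)}+O(1)
\qquad(T\to+\infty).
\]
\item If $x\in X(\Qbar)$ has Zariski dense forward $g$-orbit, then
$\alpha_g(x)=\lambda_1(g)$.
\end{enumerate}
\end{corollary}

Section~\ref{sec:prelim} lists the classical results that we take for granted.
The divisors $D_i$ and the automorphisms $g_i$ are produced in
Section~\ref{sec:div}. Section~\ref{sec:ht} contains the construction of $\hh_G$
and the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}.

\begin{remark}[Sources of the arguments]
Lemma~\ref{lem:common}, the lattice argument in the proof of
Theorem~\ref{thm:div}, and the statement of Lemma~\ref{lem:nonzero} together with
the idea of deriving it from an index theorem, are due to Dinh and Sibony
\cite[\S\S2--4]{DS04}. The eigenvalue bound inside Lemma~\ref{lem:lift} is a case
of \cite[Proposition~5.8]{Din05}. Lifting a numerical eigenclass of a
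\emph{single} map is a known technique: see \cite[Lemma~3.8]{Kaw08},
\cite[Lemma~2.3]{NZ10}, the related arguments in \cite{San17,YZ17}, and especially
\cite[Lemma~3.14]{HZ25}, where the same polynomial occurs. Our observation is that
applying this polynomial to the divisor handles the whole group. The use of the
augmented base locus, and the reason for its invariance, come from Lesieutre and
Satriano \cite{LS21}. The elements $g_i$, and their use in proving positivity and
in finding the zeros of $\hh_G$, are taken from \cite{HZ25}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

From now on $X$ is a smooth projective variety of dimension $n\ge2$ over
$\Qbar\subset\bC$, with a fixed ample divisor $H$. We write $\sim_\bR$ for
equality in $\Pic(X)_\bR\coloneqq\Pic(X)\otimes_\bZ\bR$, and $\equiv$ for
numerical equivalence. The group $\N^1(X)\coloneqq\Pic(X)/{\equiv}$ is free of
finite rank, and the kernel of $\Pic(X)_\bR\to\N^1(X)_\bR$ is $\Pic^0(X)_\bR$.
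Base change and the exponential sequence give an embedding, compatible with
pullback by automorphisms,
\begin{equation}\label{eq:torus}
\Pic^0(X)\hookrightarrow\Pic^0(X_\bC)\cong H^1(X(\bC),\bR)/H^1(X(\bC),\bZ).
\end{equation}

\subsection{Nef and big divisors}

The nef cone $\Nef(X)$ is a closed convex cone which spans $\N^1(X)_\bR$ and
contains no line. Its interior is the ample cone.

\begin{theorem}[Birkhoff \cite{Bir67}]\label{thm:birkhoff}
Let $V\ne0$ be a finite-dimensional real vector space, spanned by a closed convex
cone $C$ containing no line. A linear map $\varphi\colon V\to V$ with
$\varphi(C)\subseteq C$ has an eigenvector in $C$ whose eigenvalue is the spectral
radius of $\varphi$.
\end{theorem}

\begin{proposition}[{cf.~\cite[\S\S1.4, 1.6, 2.2]{Laz04}}]\label{prop:nef}
Let $N,N_1,\dots,N_n$ be nef $\bR$-divisors and $A$ an ample $\bR$-divisor.
\begin{enumerate}
\item For $0\le k\le n$ one has $N_1\cdots N_k\cdot A^{n-k}\ge0$. If equality
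holds for one ample $A$, it holds for all.
\item If $N\not\equiv0$, then $N\cdot A^{n-1}>0$.
\item \textup{(Hodge index)} The form
$q(u,v)\coloneqq N_1\cdots N_{n-2}\cdot u\cdot v$ satisfies
$q(A,A)\,q(B,B)\le q(A,B)^2$ for every $\bR$-divisor $B$.
\item If $N^n>0$, then $N$ is big, that is, $N-E$ is ample for some effective
$\bR$-divisor $E$.
\end{enumerate}
\end{proposition}

These facts are standard. The second sentence of (1) holds because any two ample
classes are bounded by multiples of each other. Assertion (2) holds because every
curve is a component of a complete intersection of members of some $|mH|$. For
very ample $N_j$ and integral $A,B$, assertion (3) is the Hodge index theorem on a
smooth complete intersection surface; homogeneity and continuity give the general
case.

\begin{definition}[{\cite[Definition~1.2]{ELMNP06}}]
The \emph{augmented base locus} of a big $\bR$-divisor $D$ is
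$\bB_+(D)\coloneqq\bigcap_E\Supp E$, where $E$ runs over the effective
$\bR$-divisors such that $D-E$ is ample. It is a proper Zariski closed subset
of $X$.
\end{definition}

By \cite[Remark~1.3]{ELMNP06}, this is the set denoted by $\bB_+(D)$ in
\cite{HZ25}.

\subsection{Weil heights}

Degrees of points are measured with respect to a model of $X$ over a number
field. A function has the \emph{Northcott property} on $S\subseteq X(\Qbar)$ if
every subset of $S$ on which both the function and the degree are bounded above
is finite.

\begin{theorem}[{Weil's height machine, cf.~\cite[Theorem~B.3.2]{HS00}}]
\label{thm:weil}
Each $D\in\Pic(X)_\bR$ has a height $h_D\colon X(\Qbar)\to\bR$, which is well
defined and $\bR$-linear in $D$ modulo bounded functions. Moreover:
\begin{enumerate}
\item $h_{f^*D}=h_D\circ f+O(1)$ for every morphism $f\colon X\to X$;
\item if $E$ is an effective $\bR$-divisor, $h_E$ is bounded below outside
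$\Supp E$;
\item if $A$ is an ample $\bR$-divisor, $h_A$ is bounded below and has the
Northcott property on $X(\Qbar)$.
\end{enumerate}
\end{theorem}

The statements for $\bR$-divisors follow from those for integral divisors by
taking linear combinations, with positive coefficients in (2) and (3). We
normalize $h_H\ge1$.

\section{Construction of common eigendivisors and expanding automorphisms}
\label{sec:div}

In the rest of the article, $G\cong\bZ^{n-1}$ is a group of automorphisms of $X$
of positive entropy. This section proves the following version of
\cite[Theorem~3.7]{HZ25}. The difference is that the eigenequations hold up to
$\bR$-linear equivalence for every element of $G$.

\begin{theorem}\label{thm:div}
There are characters $\chi_i\colon G\to\bR_{>0}$, nef $\bR$-divisors $D_i$, and
elements $g_i\in G$, indexed by $1\le i\le n$, such that:
\begin{enumerate}
\item $g^*D_i\sim_\bR\chi_i(g)D_i$ and $\lambda_1(g)=\max_j\chi_j(g)$ for all
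$g\in G$;
\item $D_1\cdots D_n>0$, and $D\coloneqq D_1+\dots+D_n$ is nef and big;
\item $\chi_j(g_i)<1<\chi_i(g_i)=\lambda_1(g_i)$ whenever $j\ne i$.
\end{enumerate}
\end{theorem}

\subsection{Eigendivisors modulo numerical equivalence}

By a \emph{nef eigendivisor} we mean a nef $\bR$-divisor $L\not\equiv0$ such that
$g^*L\equiv\chi(g)L$ for all $g\in G$. The function $\chi$ is then a character
$G\to\bR_{>0}$.

\begin{lemma}[{cf.~\cite[\S4]{DS04}}]\label{lem:common}
For each $f\in G$, there is a nef eigendivisor whose character takes the value
$\lambda_1(f)$ at $f$.
\end{lemma}

\begin{proof}
The closed convex cone $\{v\in\Nef(X):f^*v=\lambda_1(f)v\}$ is nonzero by
Theorem~\ref{thm:birkhoff}, and $G$-invariant as $G$ is abelian. Among its nonzero
$G$-invariant closed convex subcones, choose one, $C$, whose span $V$ has least
dimension. For $g\in G$, let $\rho$ be the spectral radius of $g^*|_V$. For the
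same two reasons, $\{v\in C:g^*v=\rho v\}$ is nonzero and $G$-invariant, so it
spans $V$. Hence $G$ acts on $V$ by scalars, and any nonzero class in $C$ will do.
\end{proof}

\begin{lemma}[{cf.~\cite[\S\S3--4]{DS04}}]\label{lem:nonzero}
If $L_1,\dots,L_k$ are nef eigendivisors with pairwise distinct characters
$\chi_1,\dots,\chi_k$, and $k\le n$, then $L_1\cdots L_k\cdot A^{n-k}>0$ for every
ample $\bR$-divisor $A$.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ is clear, and $k=1$ is
Proposition~\ref{prop:nef}(2). Let $k\ge2$, put $\Theta\coloneqq L_3\cdots L_k$,
and suppose that $L_1\cdot L_2\cdot\Theta\cdot A^{n-k}=0$ for one ample $A$, hence
for all. By induction,
\[
r(A)\coloneqq
\frac{L_1\cdot\Theta\cdot A^{n-k+1}}{L_2\cdot\Theta\cdot A^{n-k+1}}
\]
is a positive smooth function on the ample cone. Automorphisms preserve
intersection numbers, so $r(g^*A)=\chi_1(g)^{-1}\chi_2(g)\,r(A)$ for $g\in G$. As
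$\chi_1\ne\chi_2$, we reach a contradiction once we show that $r$ is constant.

Fix $A$, and set $q(u,v)\coloneqq\Theta\cdot A^{n-k}\cdot u\cdot v$ and
$F\coloneqq L_1-r(A)L_2$. We have $q(A,F)=0$ by the definition of $r$, and
$q(A,A)>0$ by induction. Also $q(F,F)\ge0$, since $q(L_1,L_2)=0$ and $L_1,L_2$ are
nef. For any $\bR$-divisor $B$ and all $t\in\bR$, Proposition~\ref{prop:nef}(3)
now gives
\[
q(B,B)+2t\,q(B,F)\le q(B+tF,B+tF)\le\frac{q(A,B)^2}{q(A,A)}.
\]
This forces $q(B,F)=0$. By the quotient rule,
\[
\frac{d}{dt}\Big|_{t=0}r(A+tB)=(n-k+1)\,\frac{q(B,F)}{q(A,L_2)}=0 .
\]
The ample cone is connected, so $r$ is constant.
\end{proof}

\subsection{Eigendivisors modulo linear equivalence}

The next lemma is what allows us to avoid estimates for heights along orbits.

\begin{lemma}\label{lem:lift}
Let $L$ be a nef eigendivisor with character $\chi$, and suppose that $f\in G$
satisfies $\lambda\coloneqq\chi(f)=\lambda_1(f)>1$. Let $P\in\bZ[t]$ be the
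characteristic polynomial of $f^*$ on $H^1(X(\bC),\bZ)$. Then $P(\lambda)\ne0$,
and
\[
L'\coloneqq P(\lambda)^{-1}P(f^*)L
\]
satisfies $L'\equiv L$ and $g^*L'\sim_\bR\chi(g)L'$ for every $g\in G$.
\end{lemma}

\begin{proof}
Suppose that $P(\lambda)=0$. Since $\lambda$ is real and
$H^1(X(\bC),\bC)=H^{1,0}\oplus\overline{H^{1,0}}$, there is a holomorphic $1$-form
$\omega\ne0$ with $f^*\omega=\lambda\omega$. Take a K\"ahler form $\kappa$ in
$c_1(H)$, and scale $\omega$ so that the nonzero semipositive form
$\eta\coloneqq\sqrt{-1}\,\omega\wedge\overline\omega$ satisfies $\eta\le\kappa$.
For all $m\ge1$,
\[
0<\lambda^{2m}\int\eta\wedge\kappa^{n-1}
=\int(f^m)^*\eta\wedge\kappa^{n-1}\le(f^m)^*H\cdot H^{n-1}.
\]
Taking $m$-th roots and letting $m\to\infty$ gives
$\lambda^2\le\lambda_1(f)=\lambda$, which is false. So $P(\lambda)\ne0$, and
$L'\equiv L$ because $f^*L\equiv\lambda L$.

By \eqref{eq:torus} and the Cayley--Hamilton theorem, $P(f^*)$ kills $\Pic^0(X)$,
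hence every numerically trivial class in $\Pic(X)_\bR$. As $g$ commutes with $f$,
\[
g^*L'-\chi(g)L'=P(\lambda)^{-1}P(f^*)\bigl(g^*L-\chi(g)L\bigr)\sim_\bR0.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Eigenvectors with distinct characters are linearly independent, so nef
eigendivisors have only finitely many characters $\chi_1,\dots,\chi_s$. Choose a
nef eigendivisor $L_i$ for each $\chi_i$. By Lemma~\ref{lem:common},
$\lambda_1(g)=\max_j\chi_j(g)$ for all $g\in G$. Consider the homomorphism
\[
\pi\coloneqq(\log\chi_1,\dots,\log\chi_s)\colon G\to\bR^s .
\]
Integer matrices of a given size with spectral radius at most $2$ have finitely
many characteristic polynomials. Applying this to the action on $\N^1(X)$, we find
$\delta>0$ such that $\log\lambda_1(g)\ge\delta$ for all $g\ne\id$. In other
words, $\pi(g)$ has a coordinate at least $\delta$ unless $g=\id$. Thus $\pi$ is
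injective with discrete image, and $\pi(G)$ is a full lattice in a subspace
$W\subseteq\bR^s$ of dimension $n-1$. It meets every nonempty open cone in $W$,
since such a cone contains arbitrarily large balls.

No point of $\pi(G)$ has all its coordinates negative, so $W\ne\bR^s$ and
$s\ge n$. By Lemma~\ref{lem:nonzero}, any $n$ of the $L_i$ have positive
intersection number. As $G$ preserves this number, any $n$ of the $\chi_i$ have
product $1$. If $s>n$, this would give $\chi_1=\chi_{n+1}$. Therefore $s=n$ and
$W=\{t\in\bR^n:t_1+\dots+t_n=0\}$.

For each $i$, choose $g_i$ with $\pi(g_i)$ in the nonempty open cone
$\{t\in W:t_j<0\text{ for }j\ne i\}$. Then (3) holds. Lemma~\ref{lem:lift},
applied to $L_i$ and $g_i$, gives divisors $D_i\equiv L_i$ satisfying (1).
Finally, $D^n\ge D_1\cdots D_n>0$, so (2) follows from
Proposition~\ref{prop:nef}(4).
\end{proof}

\section{Canonical heights for the action of \texorpdfstring{$G$}{G}}
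\label{sec:ht}

Fix $\chi_i$, $D_i$, $g_i$ and $D$ as in Theorem~\ref{thm:div}, and put
\[
Z\coloneqq\bB_+(D),\qquad U\coloneqq(X\setminus Z)(\Qbar).
\]
Because of Theorem~\ref{thm:div}(1), Tate's usual limit argument gives the
transformation law under all of $G$.

\begin{lemma}[{cf.~\cite[Theorem~1.1]{CS93}}]\label{lem:tate}
For each $i$, the limit
$\hh_i\coloneqq\lim_{m\to\infty}\lambda_1(g_i)^{-m}\,h_{D_i}\circ g_i^m$ exists on
$X(\Qbar)$. It satisfies $\hh_i=h_{D_i}+O(1)$ and
$\hh_i\circ g=\chi_i(g)\,\hh_i$ for all $g\in G$.
\end{lemma}

\begin{proof}
Write $\lambda\coloneqq\lambda_1(g_i)=\chi_i(g_i)>1$. By
Theorems~\ref{thm:div}(1) and \ref{thm:weil}(1), for every $g\in G$ there is a
constant $C_g$ with
\begin{equation}\label{eq:bounded}
|h_{D_i}\circ g-\chi_i(g)\,h_{D_i}|\le C_g .
\end{equation}
For $g=g_i$, this shows that the terms of index $m$ and $m+1$ of our sequence
differ by at most $C_{g_i}\lambda^{-m-1}$. So the limit exists and is within
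$C_{g_i}/(\lambda-1)$ of $h_{D_i}$. For general $g$, evaluate \eqref{eq:bounded}
at $g_i^m(x)$, use $g\circ g_i^m=g_i^m\circ g$, divide by $\lambda^m$, and let
$m\to\infty$.
\end{proof}

\begin{lemma}[{cf.~\cite[Lemmas~2.16 and 2.26]{LS21}}]\label{lem:Z}
The set $Z$ is $G$-invariant, and there is a constant $C\ge1$ such that
\begin{equation}\label{eq:compare}
C^{-1}h_H-C\le h_D\le C\,h_H\quad\text{on }U.
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be effective with $D-E$ ample, and let $g\in G$. For small
$\varepsilon>0$, the divisor
\[
D-\varepsilon g^*E\equiv
\sum_i\bigl(1-\varepsilon\chi_i(g)\bigr)D_i+\varepsilon g^*(D-E)
\]
is the sum of a nef and an ample divisor, hence ample. So
$Z\subseteq g^{-1}(\Supp E)$. Intersecting over $E$ gives $g(Z)\subseteq Z$ for
all $g\in G$, which proves the invariance.

For small $c>0$, the divisor $D-E-cH$ is still ample, so $h_D-c\,h_H$ is bounded
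below outside $\Supp E$ by Theorem~\ref{thm:weil}(2) and (3). As $X$ is
Noetherian, $Z$ is the intersection of finitely many of the sets $\Supp E$, and
the lower bound follows. The upper bound holds because $aH-D$ is ample for large
$a$, and $h_H\ge1$.
\end{proof}

We can now prove the precise form of Theorem~\ref{thm:main}.

\begin{theorem}[{cf.~\cite[Theorem~4.3]{HZ25}}]\label{thm:full}
The function $\hh_G\coloneqq\hh_1+\dots+\hh_n$ has the following properties.
\begin{enumerate}
\item $\hh_G=h_D+O(1)$.
\item $\hh_G\circ g=\sum_i\chi_i(g)\,\hh_i$ for all $g\in G$.
\item Each $\hh_i$, and therefore $\hh_G$, is nonnegative on $U$.
\item $\hh_G$ has the Northcott property on $U$.
\item The following conditions on a point $x\in U$ are equivalent:
\begin{enumerate}
\item $\hh_G(x)=0$;
\item all of $\hh_1(x),\dots,\hh_n(x)$ vanish;
\item $x$ is periodic under every element of $G$;
\item $x$ is periodic under some element of $G\setminus\{\id\}$;
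\item one of $\hh_1(x),\dots,\hh_n(x)$ vanishes.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Summing Lemma~\ref{lem:tate} over $i$ gives (1) and (2). By (1) and
\eqref{eq:compare}, $\hh_G$ is bounded below on $U$ and inherits the Northcott
property from $h_H$ there. This proves (4). Since $U$ is $G$-invariant, (2) and
Theorem~\ref{thm:div}(3) give
\[
\hh_i(x)=\lim_{m\to\infty}\chi_i(g_i)^{-m}\,\hh_G(g_i^m(x))\ge0
\qquad(x\in U),
\]
which is (3).

For (5), note that $X$, $x$ and the finitely generated group $G$ are defined over
a common number field. By (4), a subset of the $G$-orbit of $x$ on which $\hh_G$
is bounded is thus finite. As the elements of $G$ are bijective, we get for
$g\in G$:
\begin{equation}\label{eq:per}
\sup_{m\ge0}\hh_G(g^m(x))<\infty\ \Longrightarrow\ x\text{ is $g$-periodic}.
\end{equation}
In the other direction, $g^e(x)=x$ implies $\hh_j(x)=\chi_j(g)^e\,\hh_j(x)$, so
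\begin{equation}\label{eq:van}
x\text{ is $g$-periodic and }\chi_j(g)\ne1\ \Longrightarrow\ \hh_j(x)=0.
\end{equation}

Now (i)$\Leftrightarrow$(ii) follows from (3), and (ii)$\Rightarrow$(iii) from (2)
and \eqref{eq:per}. The implication (iii)$\Rightarrow$(iv) is clear, since
$n\ge2$. Next, (iv)$\Rightarrow$(v) follows from \eqref{eq:van}, because
$\max_j\chi_j(g)=\lambda_1(g)>1$ for $g\ne\id$. Finally, suppose that
$\hh_i(x)=0$. Then
\[
\hh_G(g_i^m(x))=\sum_{j\ne i}\chi_j(g_i)^m\,\hh_j(x)\longrightarrow0,
\]
so $x$ is $g_i$-periodic by \eqref{eq:per}. None of the numbers $\chi_j(g_i)$
equals $1$, so \eqref{eq:van} gives (ii).
\end{proof}

\begin{remark}
We obtain the same function as Hu and Zhong. Indeed, in the proof of
Theorem~\ref{thm:div} one may take for $L_i$ and $g_i$ any choice of the divisors
and automorphisms in \cite[Theorem~3.7]{HZ25}. These satisfy
$g_i^*L_i\sim_\bR\lambda_1(g_i)L_i$, so the formula in Lemma~\ref{lem:lift} gives
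$D_i\sim_\bR L_i$, and $\hh_i$ is their $\hh_{D_i,g_i}$.
\end{remark}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The divisor $D$ is nef and big by Theorem~\ref{thm:div}(2), and the proper closed
subset $Z=\bB_+(D)$ is $G$-invariant by Lemma~\ref{lem:Z}. The three assertions
are contained in Theorem~\ref{thm:full}(1), (4) and (5).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
After enlarging $C$, we may replace $h_D$ by $\hh_G$ in \eqref{eq:compare}. Since
$\hh_G$ vanishes at the $g$-periodic points of $U$, we get (1). If $x\in U$ is not
$g$-periodic, then all the $\hh_i(x)$ are positive by Theorem~\ref{thm:full}(3)
and (5). Since $\hh_G(g^m(x))=\sum_i\chi_i(g)^m\,\hh_i(x)$ and
$\max_i\chi_i(g)=\lambda_1(g)>1$, \eqref{eq:compare} yields a constant $c\ge1$
with
\[
c^{-1}\lambda_1(g)^m\le h_H(g^m(x))\le c\,\lambda_1(g)^m\qquad(m\ge0).
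\]
Both claims in (2) follow. A point with Zariski dense forward orbit is not
periodic and does not lie in the invariant set $Z$, so (2) implies (3).
\end{proof}

\end{document}
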